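\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\title{Positive and Closed Formulae for the Characteristic Numbers of
Surface Scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a formula with non-negative terms for the
number of rational normal scrolls $S_{k,l}$, balanced or not, that meet
general linear spaces of which $k+l+2$ are independent. When $k+l+4$ of the
spaces are points of $\P^{k+l+1}$ we give a closed formula. We also prove a
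positive degeneration formula for balanced scrolls of any dimension that
puts no restriction on the linear spaces.

\tableofcontents

\section{Introduction}

We count rational ruled surfaces in $\P^N$ that meet general linear spaces.
The ground field is $\C$.

\head{Motivation.} Following Vakil's work on curves \cite{V}, Coskun
\cite[Theorem 8.1]{C1} counted scrolls $S_{k,l}$ of degree $d=k+l$ by
specializing the linear spaces into a hyperplane. His algorithm is positive,
in that it only adds non-negative contributions. It has four hypotheses:
\begin{enumerate}
\item the scroll is balanced, that is, $l-k\le 1$;
\item $d+1$ of the spaces are points;
\item a further space has dimension $a\le N-d-1$;
\item $a+2$ more of the spaces have dimension at most $N-d-1$.
\end{enumerate}
The classification of limits behind it \cite[Theorems 6.8, 6.9]{C1} assumes
that the limits are non-degenerate. Remarks 2 and 3 of \cite[\S8]{C1} explain
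the difficulties with degenerate limits and with unbalanced scrolls.

Coskun later showed how to compute the numbers for unbalanced scrolls by
Gromov--Witten theory \cite{C2}. Each number considered here can therefore be
found by associativity \cite{KM} or by localization (see \cite{HMu} for recent
work). Both methods involve cancellation. Our concern is with positive rules,
in the spirit of \cite{CVk}, and with closed formulae valid in all degrees.

\head{Notation.} Let $0\le k\le l$ and $d=k+l\ge2$. A {\it ruled surface of
type $(k,l)$} in $\P^N=\P V$ is a map $\P^1\to G(2,V)$, up to
reparametrization, that pulls the dual tautological bundle back to
$\O(k)\oplus\O(l)$. Let $\Lambda_1,\dots,\Lambda_m$ be general linear spaces of
codimensions $3\le c_i\le N$. Put $a_i=\dim\Lambda_i+1$ and $b_i=c_i-2$, and
assume
\[
\sum b_i=(d+2)N+2k-4-\delta_{k,l}.
\]
The right side is the dimension of the family of ruled surfaces
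\cite[Lemma 2.6]{C1}. Let $n_{k,l}$ be the number of ruled surfaces with marked
points $x_i\in\Lambda_i$. For $N\ge d+1$ this is the number of scrolls
$S_{k,l}$ meeting the $\Lambda_i$, except that a smooth quadric counts once for
each ruling. For $l-k\le1$ it is a Gromov--Witten invariant of $G(2,V)$.

\head{Results.}

$\bullet$ Suppose that some $d+2$ of the $\Lambda_i$ are linearly independent.
For every $(k,l)$ we write $n_{k,l}$ as an explicit sum of non-negative terms
indexed by trees (Theorem \ref{positive}). This removes hypotheses 1 and 4
above, and hypotheses 2 and 3 are a special case of ours. None of the spaces
has to be a point. The same rule counts balanced ruled surfaces of every
degree in $\P^3$ (Theorem \ref{space}).

$\bullet$ For balanced scrolls of any dimension and any degree, and for linear
spaces of arbitrary dimensions, we carry out the degeneration to a hyperplane
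with all multiplicities and no non-degeneracy assumption
(Theorem \ref{floor}).

$\bullet$ Suppose that $N=d+1$ and that $d+4$ of the spaces are points. For
this $N$ these are the incidence conditions allowed in
\cite[Theorem 8.1]{C1}. For every $(k,l)$ we express $n_{k,l}$ as one integral
on $\M_{0,d+4}$ minus a product (Theorem \ref{closed}). For balanced scrolls we
evaluate the integral (Corollary \ref{explicit}).

\head{Example:} The number of cones $S_{0,d}\subset\P^{d+1}$ through $d+4$
general points and meeting two general linear spaces of codimension $3$ is
\[
2^{d+3}(d-2)^2-d^3+5d^2+12d-32 .
\]

One would like a positive rule for all $(k,l)$, all $N$ and all linear spaces.
We do not obtain one. For balanced scrolls Theorem \ref{floor} reduces the
question to a two-step flag variety, but its proof does not iterate.

\head{The method.} We choose coordinates in which the marked points are given
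by monomials, and read the degree of the resulting map to a torus from the
boundary of a moduli space. This way of computing degrees is due to Sturmfels
and Tevelev \cite{ST}. Tropical Hurwitz spaces are studied in \cite{CMR}. The
trees of \S5 are analogues of the floor diagrams of Brugall\'e and Mikhalkin
\cite{BM}. In \S6 we use the Gale transform, which Eisenbud and Popescu
\cite{EP} applied to the existence of scrolls through points (see also
\cite{L}), together with Kapranov's use of logarithmic forms on $\M_{0,s}$
\cite{K}.

\section{Preliminaries on Scrolls}

The $m$-pointed ruled surfaces of type $(k,l)$ form an irreducible family of
dimension $\sum c_i$. By Kleiman's theorem the solutions counted by $n_{k,l}$
are reduced and lie in any prescribed dense open subset of this family. We may
therefore count on any birational model.

A scroll $S_{k,l}$ is the image of the Hirzebruch surface $F_{l-k}$ under the
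complete system of sections of self-intersection $d$. A {\it directrix} is a
section of self-intersection $k-l$. It is unique if $k<l$. If $k=l$, exactly one
passes through each point.

\begin{lemma}\label{param}
Let $J$ be a set with $d+2$ elements. Take a map $\phi:\P^1\to\P^1$ of degree
$k+1$, distinct points $t_j$ with images $y_j=\phi(t_j)$, and independent
vectors $v_j\in V$, for $j\in J$. Then
\begin{equation}\label{had}
x(t,y)=\sum_{j\in J}\frac{y-y_j}{t-t_j}\,v_j
\end{equation}
sweeps out a scroll $S_{k,l}$ through the points $[v_j]$, with directrix
$y=\phi(t)$. A scroll with a directrix and $d+2$ general points arises in this
way. It does so uniquely up to automorphisms of the two lines and a common
scaling of the $v_j$.
\end{lemma}

\noindent{\bf Proof:} Make elementary transformations of $\P^1\times\P^1$,
ruled by $t$, at the points $(t_j,y_j)$. The graph of $\phi$ becomes a section
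of self-intersection $2k+2-(d+2)=k-l$, so the new surface is $F_{l-k}$. The
curves of degree $d+1$ in $t$ and $1$ in $y$ through the centers become the
complete system of sections of self-intersection $2(d+1)-(d+2)=d$. The $d+2$
polynomials $(y-y_j)\prod_{j'\ne j}(t-t_{j'})$ are a basis of this system. The
fiber $t=t_j$ is contracted to $[v_j]$. This proves the first assertion.

Conversely, transform $F_{l-k}$ at the $d+2$ marked points. The hyperplane
section through all but one of them becomes a section of self-intersection
$d-(d+1)+1=0$, so the new surface is $\P^1\times\P^1$. The directrix misses the
marked points. Hence it becomes a section of self-intersection $2k+2$ through
the centers of the inverse transformations, which is the graph of a map of
degree $k+1$. The two constructions are inverse to each other. $\Box$

\section{The Degree of a Map to a Torus}

Let $\overline U$ be a smooth proper Deligne--Mumford stack of pure dimension
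$q$. Let $U$ be the complement of a normal crossings divisor, and assume that
$U$ is a scheme. A {\it corner} is a point on $q$ branches of the divisor. Let
$\tilde U\to U$ be finite and \'etale, and let
\[
F:\tilde U\times(\C^*)^p\to(\C^*)^{q+p},\qquad F_\alpha=f_\alpha\,\xi^{A_\alpha},
\]
where the $f_\alpha$ are invertible functions on $\tilde U$ and the
$\xi^{A_\alpha}$ are characters.

Near a corner $x$ let $u_1,\dots,u_q$ be equations of the branches. A {\it
sheet} at $x$ is a point of $\tilde U$ over a fixed base point close to $x$. On
a sheet $\sigma$ each $f_\alpha$ is a unit times
$\prod u_\varepsilon^{B_{\alpha\varepsilon}}$, with rational exponents. Let
$\Phi_{x,\sigma}$ be the square matrix $(B\,|\,A)$. The next lemma is a form of
the multiplicity formula of \cite{ST}.

\begin{lemma}\label{degree}
Let $w\in\R^{q+p}$ have coordinates that are linearly independent over $\Q$.
The number of points in a general fiber of $F$ is
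\[
\sum\frac{|\det\Phi_{x,\sigma}|}{|\mathrm{Aut}\,x|},
\]
summed over the corners and sheets with
$w\in\Phi_{x,\sigma}(\R_{>0}^q\times\R^p)$.
\end{lemma}

\noindent{\bf Proof:} Let $K$ be the algebraically closed field of Hahn series
in $\tau$ with real exponents. The elements $\tau^{w_\alpha}$ are algebraically
independent over $\C$. So we must count the $K$-solutions of
$F_\alpha=\tau^{w_\alpha}$.

By properness the image of a solution in $\overline U$ specializes to a point
$x$, lying on $q'$ branches, say. It has $|\mathrm{Aut}\,x|$ lifts to a chart
centered at $x$. Put $u_\varepsilon=v_\varepsilon^\nu$ for these branches, with
$\nu$ sufficiently divisible. Then $\tilde U$ becomes a trivial cover, and on
each of its components $f_\alpha$ is a monomial in the $v_\varepsilon$ times a
unit. Taking valuations, we see that all the $w_\alpha$ lie in the $\Q$-span of
$q'+p$ real numbers. Hence $x$ is a corner, $\Phi_{x,\sigma}$ is invertible, and
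$w$ lies in the stated cone.

Fix such a pair $(x,\sigma)$. The matrix is invertible and units have roots, so
after multiplying the $v_\varepsilon$ and the $\xi$'s by units the equations
become $v^{\nu B_\alpha}\xi^{A_\alpha}=\tau^{w_\alpha}$. They have
$\nu^q|\det\Phi_{x,\sigma}|$ solutions, and in each of them the $v_\varepsilon$
have positive valuation. Summing over $\sigma$ counts each original solution
$\nu^q|\mathrm{Aut}\,x|$ times. $\Box$

\section{A Positive Rule}

\head{Decorated trees.} Fix an integer $e\ge1$ and a finite set $\mathcal A$ of
labels, $2e-2$ of which are called branch labels. For each trivalent tree
$\Gamma$ with leaves $\mathcal A$, fix a planar embedding. A {\it decoration of
degree $e$} assigns a transposition of $\{1,\dots,e\}$ to each branch leaf and
the identity to each other leaf. The product in cyclic order must be the
identity, and the transpositions must generate a transitive group. At some
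specified non-branch leaves the decoration also marks an element, or a subset,
of $\{1,\dots,e\}$. We identify decorations that differ by renumbering
$\{1,\dots,e\}$.

Each edge now carries a permutation, defined up to inversion, namely the
ordered product over the leaves on one side of it. Define a graph
$\tilde\Gamma$ over $\Gamma$ as follows. The edges over an edge are the cycles of
its permutation. The vertices over a vertex are the orbits of the group
generated by the three adjacent permutations. Incidence is inclusion. A marked
element is a leaf of $\tilde\Gamma$.

Give each internal edge $\varepsilon$ of $\Gamma$ a variable length
$\lambda_\varepsilon$, and give a cycle of size $\omega$ over it the length
$\lambda_\varepsilon/\omega$. Leaf edges have length $0$. The distance $\dist$
between two leaves of $\Gamma$, or of $\tilde\Gamma$, is a linear form in the
$\lambda_\varepsilon$.

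Let $\mathcal H\to M_{0,\mathcal A}$ be the finite \'etale cover that
parametrizes maps $\phi:\P^1\to\P^1$ of degree $e$, simply branched at the branch
labels, with the specified preimages marked.

\begin{lemma}\label{hurwitz}
The corners of $\M_{0,\mathcal A}$, together with a sheet of $\mathcal H$,
correspond to decorated trees. If the node $\varepsilon$ has smoothing parameter
of valuation $\lambda_\varepsilon$, then for four marked points on the source, or
on the target, the cross-ratio $\frac{(a-b)(a'-b')}{(a-b')(a'-b)}$ has valuation
\[
\tfrac12\bigl(\dist(a,b')+\dist(a',b)-\dist(a,b)-\dist(a',b')\bigr).
\]
\end{lemma}

\noindent{\bf Proof:} Corners are trivalent trees. View a nearby marked sphere
as the double of the thickened planar tree, and number the sheets of $\phi$ over
one of the two halves. By Riemann's existence theorem the covers correspond to
decorations. The permutation of an edge is the monodromy around its vanishing
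cycle, so $\tilde\Gamma$ is the dual tree of the limiting admissible cover. At a
node of local degree $\omega$, the smoothing parameter of the target is the
$\omega$-th power of that of the source \cite{HM}. Finally, up to a unit the
cross-ratio is the product of the smoothing parameters of the nodes separating
$a,b$ from $a',b'$, divided by the product for the nodes separating $a,b'$ from
$a',b$. $\Box$

\head{The rule.} Suppose that $J\subset\{1,\dots,m\}$ satisfies
\begin{equation}\label{indep}
|J|=d+2,\qquad \sum_{j\in J}a_j\le N+1 .
\end{equation}
Let $I$ be the complement of $J$. Let $R$ be a set with a map $j:R\to J$ whose
fiber over $j$ has $a_j$ elements. Fix $i_0\in I$ and $\beta_0\in R$.

We use decorated trees of degree $k+1$. The labels are $y_j$ for $j\in J$, two
labels $y_i,y_i'$ for $i\in I$, and $2k$ branch labels. If $k=l$, we identify the
labels $y_{i_0}$ and $y'_{i_0}$. One element $t_j$ is marked over $y_j$, and one
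element $t_i$ over $y_i'$. For $i\in I$ and $\beta\in R$ put
\[
\nu_{i\beta}=\tfrac12\bigl(\dist(t_i,t_{j(\beta)})-\dist(y_i,y_{j(\beta)})\bigr).
\]
Fix real numbers $w_{i\beta}$, linearly independent over $\Q$.

A {\it cell} $\mathcal C$ is a decorated tree together with subsets
$R_i\subset R$ of size $c_i+1$, for $i\in I$. It determines the square linear
system
\begin{equation}\label{system}
\rho_i+\xi_\beta+\nu_{i\beta}=w_{i\beta}\qquad(i\in I,\ \beta\in R_i)
\end{equation}
in the unknowns $\lambda_\varepsilon$, $\rho_i$ and $\xi_\beta$, where
$\xi_{\beta_0}=0$. Let $\det\mathcal C$ be its determinant. Call the cell {\it
admissible} if (\ref{system}) has a solution with all $\lambda_\varepsilon>0$ and
with $\rho_i+\xi_\beta+\nu_{i\beta}>w_{i\beta}$ for all $\beta\notin R_i$.

\begin{theorem}\label{positive}
For any $0\le k\le l$ with $k+l\ge2$, and any general linear spaces satisfying
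(\ref{indep}),
\[
n_{k,l}=\frac1{(2k)!}\sum_{\mathcal C\ \mathrm{admissible}}|\det\mathcal C| .
\]
\end{theorem}

\noindent{\bf Proof:} Write $\Lambda_j=\P V_j$. By (\ref{indep}) the sum
$V'=\bigoplus_J V_j$ is direct. A solution is a rational normal scroll whose span
is that of the points $x_j$, $j\in J$, so it lies in $\P V'$. For $i\in I$ replace
$\Lambda_i$ by $\Lambda_i\cap\P V'$, a general subspace of codimension $c_i$. If
one of these is empty, both sides of the formula vanish. Choose bases of the
$V_j$, so that $R$ indexes the coordinates on $V'$.

If $k=l$, choose the directrix through $x_{i_0}$. Apply Lemma \ref{param}, write
$x_i=x(t_i,y_i)$ for $i\in I$, and put $y_i'=\phi(t_i)$. Once the branch points of
$\phi$ are ordered, which can be done in $(2k)!$ ways, a solution is a point of
$\mathcal H$ together with a point $[\sum v_j]\in\P V'$. By Kleiman's theorem the
coordinates $v_\beta$ of the latter are non-zero. By (\ref{had}) the point $x_i$
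has coordinates
\[
x_{i\beta}=v_\beta\,\frac{y_i-y_{j(\beta)}}{t_i-t_{j(\beta)}} .
\]
Take $\hat\xi=x_{i_0}$, scaled so that $\hat\xi_{\beta_0}=1$, as a parameter in
place of $v$. Then $x_i=[\hat\xi_\beta f_{i\beta}]$, where
\begin{equation}\label{normal}
f_{i\beta}=\frac{x_{i\beta}\,x_{i_0\beta_0}}{x_{i\beta_0}\,x_{i_0\beta}} .
\end{equation}
This is a quotient of two cross-ratios, hence an invertible function on
$\mathcal H$. By Lemma \ref{hurwitz} its valuation is
$\nu_{i\beta}+\nu_{i_0\beta_0}-\nu_{i\beta_0}-\nu_{i_0\beta}$.

Let $\overline U=\M_{0,\mathcal A}\times\prod_I\Lambda_i$, with the boundary of
$\M_{0,\mathcal A}$ and the coordinate hyperplanes of the $\Lambda_i$ as divisor.
Let $\tilde U$ be the pull-back of $\mathcal H$. For $z_i\in\Lambda_i$ and
$\hat\rho_i\in\C^*$ put
\[
F_{i\beta}=\hat\rho_i\,\hat\xi_\beta\,f_{i\beta}\,z_{i\beta_0}/z_{i\beta}.
\]
The dimension condition reads $\sum_I c_i=(|\mathcal A|-3)+(|R|-1)$, so the source
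and the target $(\C^*)^{I\times R}$ of $F$ have equal dimension. The fiber of $F$
over $(g_i)_{i\in I}$ consists of the scrolls with $x_i\in g_i\Lambda_i$. For
general $g$ these translates are again general. So a general fiber has
$(2k)!\,n_{k,l}$ points.

A corner of $\Lambda_i$ is given by its set $R_i$ of $c_i+1$ non-vanishing
coordinates. Thus corners with a sheet are cells. Let $s_{i\beta}$ be the
valuation of $z_{i\beta}$, normalized to be $0$ for $\beta\in R_i$. Absorb into
$\rho_i$ and $\xi_\beta$ the terms that depend only on $i$ or only on $\beta$. This
change of variables has determinant $1$, and it turns $\Phi$ into
\[
(\lambda,s,\rho,\xi)\mapsto(\rho_i+\xi_\beta+\nu_{i\beta}-s_{i\beta}).
\]
The determinant of this map is $\pm\det\mathcal C$. The vector $w$ is the image of
a point with $\lambda,s>0$ exactly when $\mathcal C$ is admissible. Now apply Lemma
\ref{degree}. $\Box$

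\head{Ruled surfaces in $\P^3$.} Let $N=3$ and $l-k\le1$, so that the conditions
are $4d+1$ points. Put $I=\{1,\dots,4d+1\}$ and $R=R_i=\{1,2,3,4\}$. We use
decorated trees of degree $2d$ with labels $z_1,z_2,z_3$, labels $y_i,y_i'$ for
$i\in I$, and $4d-2$ branch labels. An element $t_i$ is marked over $y_i'$. For
$\{a,b,c\}=\{1,2,3\}$, a subset $P_{bc}$ of size $d$ is marked over $z_a$, and its
complement is called $P_{a4}$. Let $D_{ab}(i)=\sum_{p\in P_{ab}}\dist(t_i,p)$ and
\begin{align*}
2\nu_{ia}&=D_{bc}(i)-\dist(y_i,z_a)\qquad(a=1,2,3),\\
2\nu_{i4}&=D_{12}(i)+D_{23}(i)-D_{24}(i)-\dist(y_i,y_i')+\dist(y_i',z_2).
\end{align*}
Define admissible cells by (\ref{system}) as before.

\begin{theorem}\label{space}
For every $d\ge2$, the number of rational ruled surfaces of degree $d$ through
$4d+1$ general points of $\P^3$ is
$\frac1{(4d-2)!}\sum_{\mathcal C\ \mathrm{admissible}}|\det\mathcal C|$.
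\end{theorem}

\noindent{\bf Proof:} The Pl\"ucker coordinates are binary forms of degree $d$
with $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. Put
$\phi=p_{14}p_{23}/p_{13}p_{24}$ and $(z_1,z_2,z_3)=(0,\infty,1)$. The fiber of
$\phi$ over $z_a$ consists of the roots of $p_{bc}$ and of $p_{a4}$.

Conversely, a point of $\mathcal H$ determines the roots of the six forms. It
therefore determines a free orbit of ruled surfaces under the diagonal torus of
$PGL_4$. These orbits fill a family of dimension $(4d-2)+3$, which is dense.

The ruling over $t$ consists of the points
\[
\Bigl[\frac y{p_{23}}:\frac1{p_{13}}:\frac{1-y}{p_{12}}:
\frac{(\phi(t)-y)\,p_{24}}{p_{12}\,p_{23}}\Bigr].
\]
So the functions (\ref{normal}) are again products of cross-ratios. By Lemma
\ref{hurwitz} their valuations are
$\nu_{i\beta}+\nu_{i_0\beta_0}-\nu_{i\beta_0}-\nu_{i_0\beta}$. The rest of the
previous proof applies unchanged. $\Box$

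\section{Degenerations without a Non-degeneracy Assumption}

In this section scrolls have any dimension $r$, with $2\le r\le N-1$. Let
$G=G(r,N+1)$. The condition of meeting a linear space of codimension $r+b$ has the
special Schubert class $\sigma_{b+1}$. The characteristic numbers of balanced
scrolls are the invariants $I^G_d(\sigma_{b_1+1},\dots,\sigma_{b_m+1})$, where
$1\le b_i\le N-r$, $m\ge3$ and $\sum(b_i+1)=\dim\M_{0,m}(G,d)$.

Write $V=H\oplus\C$. Let $X$ be the variety of flags $W'\subset W''\subset H$ of
dimensions $r-1$ and $r$. Let $\sigma'_b$ and $\sigma''_b$ be the special classes
pulled back from the two Grassmannians. They are zero when $b$ is out of range. A
curve in $X$ has a bidegree $(d',d'')$.

\head{Diagrams.} A {\it diagram} $\mathcal D$ consists of
\begin{enumerate}
\item a tree, and a partition of $\{1,\dots,m\}$ into sets $A_v$ indexed by its
vertices;
\item a distinguished element $h_v\in A_v$ for each vertex;
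\item bidegrees $(d'_v,d''_v)\ge(0,0)$ with sum $(d,d)$.
\end{enumerate}
For an edge $\varepsilon=uv$ with $h_u<h_v$, let $\omega_\varepsilon$ be the sum of
$d''-d'$ over the vertices on the side of $u$. We require $\omega_\varepsilon>0$ for
every edge. For $i\in A_v$ put
\[
\gamma_i=\sigma''_{b_i+1}\ \ (i<h_v),\qquad \gamma_i=\sigma''_{b_i}\ \ (i=h_v),
\qquad \gamma_i=\sigma'_{b_i+1}\ \ (i>h_v).
\]
Define
\[
N(\mathcal D)=\sum\prod_v I^X_{(d'_v,d''_v)}
\bigl((\gamma_i)_{i\in A_v},(\theta_{v,\varepsilon})_{\varepsilon\ni v}\bigr),
\]
where the sum runs over all ways of placing dual Schubert classes
$\theta_{u,\varepsilon},\theta_{v,\varepsilon}$ at the two ends of each edge. Every
term is non-negative.

\begin{theorem}\label{floor}
For all $d$ and all $b_i$ as above,
\[
I^G_d(\sigma_{b_1+1},\dots,\sigma_{b_m+1})
=\sum_{\mathcal D}N(\mathcal D)\prod_\varepsilon\omega_\varepsilon .
\]
\end{theorem}

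\noindent{\bf Proof:} Let $\mathcal L=(W''/W')^*$. A subspace that neither lies in
$H$ nor contains the summand $\C$ is the graph of a functional on some $W''$ with
kernel some $W'$. So it is a non-zero vector of $\mathcal L$. The excluded loci have
codimensions $r$ and $N+1-r$, both at least $2$, and a general curve in $G$ misses
them. A general curve is therefore a map $f:\P^1\to X$ of bidegree $(d,d)$ together
with a nowhere vanishing section $\varphi$ of $f^*\mathcal L$.

Write $\Lambda_i$ as the graph of a functional $\mu_i$ on a subspace
$\Lambda_i'\subset H$. Let $Y_i$ be the smooth variety of triples $(W',W'',\ell)$,
where $\ell$ is a line in $W''\cap\Lambda_i'$. It contains the smooth transverse
divisors
\[
Y_i'=\{\ell\subset W'\},\qquad Y_i''=\{\mu_i(\ell)=0\}.
\]
The classes of $Y_i,Y_i',Y_i''$ push forward to
$\sigma''_{b_i},\sigma'_{b_i+1},\sigma''_{b_i+1}$ on $X$.

The stack $\M_{0,m}(X,(d,d))$ is smooth with normal crossings boundary \cite{FP}. Put
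\[
\overline U=\M_{0,m}(X,(d,d))\times_{X^m}\textstyle\prod Y_i .
\]
The $Y_i$ are general translates under $GL(H)$, which is transitive on $X$. Apply
Kleiman's theorem to every stratum. It shows that $\overline U$ is smooth of dimension
$m-1$, and that the boundary, the $Y_i'$ and the $Y_i''$ cut a normal crossings divisor
on it. Let $U$ be the complement.

On the space of pairs consisting of a point of $U$ and a section $\varphi$, the
functions $F_i=\varphi(\ell_i)/\mu_i(\ell_i)$ are invertible. The function $F_1$
identifies this space with $U\times\C^*$. The equation $F_i=g_i$ says that the $i$-th
marked subspace meets the graph of $g_i\mu_i$. Hence the number of points in a general
fiber of $F$ is our invariant. We apply Lemma \ref{degree} with $w_1<\dots<w_m$.

Consider a family of curves approaching a corner. Let $\lambda_\varepsilon$ be the
valuations of the smoothing parameters, and let $o_v$ be the valuation of $\varphi$
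along the component $C_v$. The leading term of $\varphi$ on $C_u$ is a rational section
of $f^*\mathcal L$ with zeros and poles only at nodes. If it has order $\omega$ at the
node $\varepsilon=uv$, then the leading term on $C_v$ has order $-\omega$ there, and
\[
o_v-o_u=\omega\lambda_\varepsilon .
\]
Adding up degrees shows that $\omega$ is the degree of $\mathcal L$ on the side of $u$,
which is the sum of $d''-d'$ on that side. If the point $i$ lies on $C_v$, then $F_i$ has
valuation $o_v+s_i'-s_i''$. Here $s_i'$ and $s_i''$ are the valuations of the equations of
$Y_i'$ and $Y_i''$, and each occurs only if the corner lies on that divisor.

Suppose that $\Phi$ is invertible. Then no corner lies on both $Y_i'$ and $Y_i''$, since
two columns would be proportional. There are $m-1$ branches, so the number of indices on
neither divisor equals the number of vertices. No two such indices share a vertex, since
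two rows would be equal. So each vertex has exactly one such index $h_v$. It follows that
$|\det\Phi|$ is the product of the numbers $|\omega|$.

The equation $\Phi=w$ forces $o_v=w_{h_v}$. The condition $\lambda_\varepsilon>0$ then says
that $\omega_\varepsilon>0$. The conditions $s_i',s_i''>0$ say that an index $i\in A_v$ lies
on $Y_i'$ if $i>h_v$, and on $Y_i''$ if $i<h_v$. Thus the corners that contribute are those
whose type is a diagram. By Kleiman's theorem and the K\"unneth decomposition of the
diagonal of $X$, the number of corners of type $\mathcal D$, weighted by automorphisms, is
$N(\mathcal D)$. $\Box$

\section{A Closed Formula}

Let $N=d+1$ and $s=d+4$. The conditions are now $s$ general points $p_1,\dots,p_s$ and
further general spaces $\Lambda_1,\dots,\Lambda_m$, which may also be points. The dimension
condition becomes $\sum b_i=2k+2-\delta_{k,l}$.

Let $\pi:\M_{0,s+1}\to M=\M_{0,s}$ be the universal curve, with sections $P_j$. Put
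$\Omega=\omega_\pi(\sum P_j)$ and $\kappa_b=\pi_*c_1(\Omega)^{b+1}$. Let $\psi_j$ be the
cotangent classes.

If $l-k\le1$, put $[B]=[M]$ and $\mu=1$. If $l-k\ge2$, put $\mu=\binom l{k+1}$ and let $[B]$
be the push-forward to $M$ of the class $\prod_j ev_j^*[\mathrm{point}]$ on
$\M_{0,s}(\P^1,k+2)$.

\begin{theorem}\label{closed}
For every $(k,l)$,
\[
n_{k,l}=\int_{[B]}\ \prod_{i=1}^m\Bigl(c_i\kappa_{b_i}-\sum_{j=1}^{s}\psi_j^{b_i}\Bigr)
\;-\;\mu\prod_{i=1}^m a_i .
\]
\end{theorem}

\noindent{\bf Proof:} The $p_j$ satisfy two linear relations. So we may write $V=\C^s/L$,
where $p_j$ is the image of the $j$-th basis vector and $L$ is spanned by $(1,\dots,1)$ and
$(z_1,\dots,z_s)$. The Gale transform $z$ is a general point of $M_{0,s}$.

\head{Step 1. The bundle.} Let $E\subset\Omega^{\oplus2}$ be the rank two bundle of pairs
$(\eta_0,\eta_1)$ with $\res_{P_j}\eta_1=z_j\res_{P_j}\eta_0$ for all $j$. It has degree $d$ on
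the fibers of $\pi$. On any fiber, sections of $\Omega$ correspond to residue vectors with sum
zero. Hence the sections of $E$ on any fiber correspond to the vectors
$\alpha\in L^\perp=V^*$. On a smooth fiber with marked points $t_j$ they are
\[
\eta_0=\sum\frac{\alpha_j\,dt}{t-t_j},\qquad \eta_1=\sum\frac{\alpha_jz_j\,dt}{t-t_j}.
\]
When these generate $E_t$, they define a scroll through the $p_j$.

Conversely, take a general $s$-pointed scroll of type $(k,l)$, with bundle $\mathcal E$.
Transforming at $d+2$ of the points gives $\P^1\times\P^1$ by Lemma \ref{param}. Transforming at
two more general points gives $\P^1\times\P^1$ again. So the subsheaf of $\mathcal E$ of sections
vanishing at the $s$ points, which has degree $-4$, is $\omega^{\oplus2}$. Therefore
$\mathcal E\subset\Omega^{\oplus2}$ is defined by conditions $\res\eta_1=z_j'\res\eta_0$. The residue
theorem shows that $z'$ is the Gale transform of the points.

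It follows that the scrolls to be counted are parametrized by the locus
$B^\circ\subset M_{0,s}$ where $E_t$ has type $(k,l)$. This locus has pure dimension $\sum b_i$. Let
$B$ be its closure.

\head{Step 2. The class of $B$.} If $l-k\le1$, then $B=M$ by dimension. Suppose that $l-k\ge2$. The
bundle $E_t^*\otimes\omega$ consists of the pairs of functions with $f_0+z_jf_1=0$ at $t_j$.

A map $\phi=-f_0/f_1$ of degree $k+2$ with $\phi(t_j)=z_j$ gives a subbundle $\O(-k-2)$ with quotient
$\O(-l-2)$. This extension splits, so $t\in B^\circ$.

Conversely, for $t\in B^\circ$ there is a pair $(f_0,f_1)$ of forms of degree $k+2$, unique up to
scale. Suppose that they have $u>0$ common zeros. Then a map of degree $k+2-u$ sends $t_j$ to $z_j$ for
at least $s-u\ge2$ indices, and in particular it is not constant. Such $t$ depend on at most
$2(k+2-u)-2+u<2k+2$ parameters. Hence $B$ is the birational image of the general fiber
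$ev^{-1}(z)\subset\M_{0,s}(\P^1,k+2)$, and its class is $[B]$.

\head{Step 3. $V^*$ generates $E$ away from the fiber over $z$.} Let $q$ be an unmarked point of a
fiber. Up to scale, the value at $q$ of the form with residues $\rho_j$ is $\sum\rho_j\theta_j$. If $q$
is a node, $\theta$ is the indicator function of the marked points on one side. Otherwise
$\theta_j=1/(q-r_j)$, where $r_j$ is the retraction of $P_j$ to the component of $q$. By stability,
$\theta$ is not constant on any $s-1$ indices.

If generation fails at $q$, there are polynomials $\ell\ne0$ and $\ell'$ of degree at most one with
$\ell(z_j)\theta_j=\ell'(z_j)$ for all $j$. They cannot be proportional. So $\theta$ is a M\"obius
transform of $z$. Its entries are then distinct, and the fiber is the smooth curve $z$.

At $q=P_j$, coordinates on the fiber of $E$ are the residue of $\eta_0$ and the value of
$\eta_1-z_j\eta_0$. On $V^*$ these are
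\[
\alpha_j\qquad\text{and}\qquad\sum_{i\ne j}\alpha_i(z_i-z_j)\theta_i,
\]
where $\theta_i=1/(r_j-r_i)$ is not constant. If they are dependent, then
$\theta_i=\ell'(z_i)/(z_i-z_j)$ for all $i\neq j$. Again the fiber is the curve $z$.

\head{Step 4. The point $z$.} The map $(\eta_0,\eta_1)\mapsto t\eta_0-\eta_1$ gives a split sequence
\[
0\to\O(d+1)\to E_z\to\O(-1)\to0 .
\]
Let $\hat M$ be the blow-up of $M$ at $z$, with exceptional divisor $Z\cong\P^d$. On the universal curve
over $\hat M$, let $\hat E$ be the kernel of $E\to\O(-1)|_{Z\times\P^1}$. The sections $V^*$ lie in
$\hat E$, and there is an exact sequence
\begin{equation}\label{ext}
0\to\O_Z(-Z)\boxtimes\O(-1)\to\hat E|_{Z\times\P^1}\to\O(d+1)\to0 .
\end{equation}
Over $[\dot t]\in Z$ its class is the image of $\dot t$ under the Kodaira--Spencer map
\[
T_zM\to\mathrm{Ext}^1(E_z,E_z)=H^1(\O(-d-2)).
\]

Along the arc $t_j=z_j+\tau\dot t_j$ we have
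$t\eta_0-\eta_1=\tau\sum\alpha_j\dot t_j\,dt/(t-t_j)$. So at a general point $t$ of the fiber over
$[\dot t]$, the sections of $\hat E$ have coordinates
\[
\sum\frac{\alpha_j}{t-z_j},\qquad\sum\frac{\alpha_j\dot t_j}{t-z_j}.
\]
These functionals on $L^\perp$ are dependent only if $\dot t_j$ is a polynomial of degree at most two in
$z_j$, which means that $\dot t=0$ in $T_zM$. In a split extension they would be dependent. So
(\ref{ext}) is non-split on every fiber.

This has two consequences. First, a non-split extension of $\O(d+1)$ by $\O(-1)$ has no negative summand,
and its space of sections is $H^0(\O(d+1))=V^*$. With Step 3, this shows that $V^*$ generates $\hat E$
everywhere.

Second, the Kodaira--Spencer map is injective, and hence bijective, since both spaces have dimension
$d+1$. So near $z$ the family $E_t$ is a miniversal deformation of $E_z$. It is therefore isomorphic to the
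family of extensions parametrized by $H^1(\O(-d-2))$. For $l-k\ge2$ this identifies the germ of $B$ with the
cone on which the Hankel matrix
\[
H^0(\O(k+1))\to H^1(\O(-l-1))
\]
has a kernel. The matrix has size $l\times(k+2)$. Its maximal minors define a secant variety of the rational
normal curve, which is reduced of the expected codimension \cite{E} and so has degree $\binom l{k+1}$. In all
cases, then, $B$ has multiplicity $\mu$ at $z$.

\head{Step 5. The count.} A linear space of codimension $c=b+2$ meets the rulings along a locus of class
$[1/c(\hat E^*)]_{b+1}$. Let $\hat\gamma_b$ be the push-forward of this class to $\hat M$, and define
$\gamma_b$ in the same way from $E$. By Kleiman's theorem $n_{k,l}=\int_{\hat B}\prod\hat\gamma_{b_i}$, where
$\hat B$ is the proper transform of $B$.

We have $c(E^*)=(1-c_1(\Omega))^2\prod(1+P_j)$. The $P_j$ are disjoint and $\Omega$ is trivial on them, so
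\[
\gamma_b=(b+2)\kappa_b-\sum_j\psi_j^b .
\]
The difference $\hat\gamma_b-\gamma_b$ is supported on $Z$, so it is a multiple of $Z^b$. Let $\zeta=-Z|_Z$,
and let $h$ be the class of a point of $\P^1$. By (\ref{ext}), $\hat\gamma_b|_Z$ is the coefficient of $h$ in
\[
(\zeta-h)^{b+1}+(d+1)h\zeta^b,
\]
which is $(d-b)\zeta^b$. Since $1\le b_i<d$ and $d-b_i=a_i$, we get
\[
\hat\gamma_{b_i}=\gamma_{b_i}+a_i(-Z)^{b_i}.
\]
Finally, $\gamma_{b_i}\cdot Z=0$ and $\int_{\hat B}(-Z)^{\dim B}=-\mu$. The theorem follows. $\Box$

\medskip
For $S\subset\{1,\dots,m\}$ write $b_S=\sum_{i\in S}b_i$. Put
\[
A(u)=\sum_S\frac{\prod_{i\in S}(-u_i)}{b_S!},\qquad
K(u)=\sum_S\frac{\prod_{i\in S}(-c_iu_i)}{(b_S+1)!}.
\]

\begin{corollary}\label{explicit}
If $l-k\le1$, then
\[
n_{k,l}=(d+1)!\;[u_1\cdots u_m]\,\frac{A(u)^{d+4}}{K(u)^{d+2}}\;-\;\prod_{i=1}^m a_i ,
\]
where the bracket denotes the coefficient of $u_1\cdots u_m$.
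\end{corollary}

\noindent{\bf Proof:} Work modulo the $u_i^2$. The integrand is the coefficient of $u_1\cdots u_m$ in
\[
\exp\Bigl(\sum c_iu_i\kappa_{b_i}\Bigr)\prod_j\prod_i(1-u_i\psi_j^{b_i}).
\]
By \cite{KMZ,MZ}, in an integral against $\psi$ classes the exponential may be replaced by a sum over
$n\ge0$ extra marked points, with weight $1/n!$. Each extra point carries the class
$\psi\bigl(1-\prod_i(1-c_iu_i\psi^{b_i})\bigr)$. On $\M_{0,s+n}$ a monomial $\prod\psi_j^{e_j}$ of top degree
has integral $(s+n-3)!/\prod e_j!$. So our integral is the coefficient of $u_1\cdots u_m$ in
\[
\sum_n\frac{(s+n-3)!}{n!}A^s(1-K)^n=(s-3)!\,A^sK^{2-s}.\qquad\Box
\]

\section{Examples}

\head{Example A. Cones.} Let $k=0$ and $c_1=c_2=3$. A point of the surface $ev^{-1}(z)$ of Step 2 is a double
cover $w^2=Q(z)$ with a chosen point $w_j$ over each $z_j$. The $w_j$ embed this surface in $\P^{s-1}$ as a
smooth complete intersection of $s-3$ quadrics. Its hyperplane class $h$ has $h^2=2^{s-3}$.

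The discriminant of $Q$ cuts out lines $\Delta_S$, indexed by the subsets $S\subset\{1,\dots,s\}$ up to
complement. Their sum has class $4h$. Adjunction gives $\Delta_S^2=4-s$. The lines $\Delta_j$ are disjoint, and
each meets $\Delta_\emptyset$ once.

The class $\psi_j$ pulls back to $h-\Delta_j$. The boundary $\delta$ of $M$ pulls back to
$4h-\Delta_\emptyset-\sum\Delta_j$. Since $\kappa_1=\sum\psi_j-\delta$, we find
\[
\gamma_1=(2s-12)h+3\Delta_\emptyset+\sum\Delta_j .
\]
Theorem \ref{closed} gives $n_{0,d}=\gamma_1^2-d(d-1)^2$, which is the formula in \S1.

\head{Example B. Ruled cubics in $\P^3$.} Take $r=2$, $N=3$, $d=3$ and $13$ points in Theorem \ref{floor}. In
each diagram that contributes, the vertices of non-zero degree form a chain of three, each with $d''=1$. The
values of $d'$ along the chain are $(0,3,0)$, $(0,1,2)$ or $(0,0,3)$. These contribute, respectively,
\[
3\cdot12+10\cdot6+10\cdot1=106,\qquad 36\cdot3+9\cdot2=126,
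\]
\[
8\cdot10+4\cdot30+2\cdot36=272 .
\]
The total is $504$, the number found by Coray and Vainsencher \cite{CV}.

\medskip
We end with some values of Theorem \ref{closed}. The first is classical, and the next four agree with the table
in \cite[\S9]{C1}.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
scroll & conditions & number\\ \hline
$S_{0,2}\subset\P^3$ & 8 points & $6-2=4$\\
$S_{1,2}\subset\P^4$ & 9 points & $3-1=2$\\
$S_{1,2}\subset\P^4$ & 8 points, 2 lines & $21-4=17$\\
$S_{1,2}\subset\P^4$ & 7 points, 4 lines & $154-16=138$\\
$S_{2,2}\subset\P^5$ & 9 points, 1 line & $8-2=6$\\
$S_{0,3}\subset\P^4$ & 7 points, 2 lines & $98-12=86$\\
$S_{2,2}\subset\P^5$ & 8 points, 5 planes & $9510-243=9267$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{KMZ}
\bibitem[BM]{BM} E. Brugall\'e, G. Mikhalkin, Enumeration of curves via floor diagrams,
C. R. Math. Acad. Sci. Paris 345 (2007).
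\bibitem[C1]{C1} I. Coskun, Degenerations of surface scrolls and the Gromov--Witten invariants of
Grassmannians, J. Algebraic Geom. 15 (2006); arXiv:math/0407253.
\bibitem[C2]{C2} I. Coskun, Gromov--Witten invariants of jumping curves, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[CMR]{CMR} R. Cavalieri, H. Markwig, D. Ranganathan, Tropicalizing the space of admissible covers,
arXiv:1401.4626.
\bibitem[CV]{CV} D. Coray, I. Vainsencher, Enumerative formulae for ruled cubic surfaces and rational quintic
curves, Comment. Math. Helv. 61 (1986).
\bibitem[CVk]{CVk} I. Coskun, R. Vakil, Geometric positivity in the cohomology of homogeneous spaces and
generalized Schubert calculus, arXiv:math/0610538.
\bibitem[E]{E} D. Eisenbud, Linear sections of determinantal varieties, Amer. J. Math. 110 (1988).
\bibitem[EP]{EP} D. Eisenbud, S. Popescu, The projective geometry of the Gale transform, J. Algebra 230 (2000).
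\bibitem[FP]{FP} W. Fulton, R. Pandharipande, Notes on stable maps and quantum cohomology,
Proc. Sympos. Pure Math. 62 (1997).
\bibitem[HM]{HM} J. Harris, D. Mumford, On the Kodaira dimension of the moduli space of curves,
Invent. Math. 67 (1982).
\bibitem[HMu]{HMu} D. Holmes, G. Muratore, Effective Gromov--Witten computations for GKM spaces and a
semisimple application, arXiv:2610.37273.
\bibitem[K]{K} M. Kapranov, Veronese curves and Grothendieck--Knudsen moduli space $\M_{0,n}$,
J. Algebraic Geom. 2 (1993).
\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, Gromov--Witten classes, quantum cohomology, and enumerative
geometry, Comm. Math. Phys. 164 (1994).
\bibitem[KMZ]{KMZ} R. Kaufmann, Yu. Manin, D. Zagier, Higher Weil--Petersson volumes of moduli spaces of
stable $n$-pointed curves, Comm. Math. Phys. 181 (1996).
\bibitem[L]{L} A. Landesman, Interpolation of varieties of minimal degree, arXiv:1605.01492.
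\bibitem[MZ]{MZ} Yu. Manin, P. Zograf, Invertible cohomological field theories and Weil--Petersson volumes,
Ann. Inst. Fourier 50 (2000).
\bibitem[ST]{ST} B. Sturmfels, J. Tevelev, Elimination theory for tropical varieties,
Math. Res. Lett. 15 (2008).
\bibitem[V]{V} R. Vakil, The enumerative geometry of rational and elliptic curves in projective space,
J. Reine Angew. Math. 529 (2000).
\end{thebibliography}
\end{document}
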